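# Persistence of normally expanded stratifications from a single equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Berger's theorem on the persistence of stratifications of normally expanded laminations. It covers every finite $r\ge1$, endomorphisms with critical points, immersions and noncompact spaces. The perturbed immersion and the perturbed internal dynamics are obtained together, on all strata at once, by iterating one explicit formula for a vector-valued function.

## 1. Introduction

**Known results.** Normally hyperbolic submanifolds persist under perturbation [F, HPS], and so do normally hyperbolic laminations, under plaque-expansiveness in the embedded case [HPS]. Berger [B1, Theorem 2.8] proved a persistence theorem for normally expanded *stratifications* of laminations carrying a trellis. Single laminations are treated further in [B2]. Berger and Bounemoura [BB] gave a simple proof for one compact submanifold invariant under a diffeomorphism.

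Berger's is the only proof of the stratified theorem that I know. (Numbering and comparisons refer to the arXiv version of [B1].) It builds nested smooth normal bundles and adapted metrics, and then runs a descending induction on the strata. Each step has its own graph transform, a gluing construction that matches it with the previous step, and contraction arguments on cones, Grassmannians and jet bundles. The internal dynamics is reconstructed afterwards.

**What is new.** The theorem is Berger's. The new proof uses none of the constructions just listed.

Here is the idea. Given $f\circ i=i\circ g$, we must solve $f'\circ j=j\circ h$. With $j=i+p$ and $i\circ h=i\circ g+q$, the linearized equation is
$$Df\,p-q=p\circ g+(f-f')\circ i .$$
Near a stratum $X$, every vector $a$ splits as $Df\,P_Xa-Q_Xa$, with $P_Xa$ normal and $Q_Xa$ tangent to the leaves. The ranks change with $X$. But the identity $Df\,P-Q=I$ is affine in $(P,Q)$, so it survives averaging by a partition of unity. Substituting $p=Pv$ and $q=Qv$ leaves
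$$v=(Pv)\circ g+(f-f')\circ i,$$
which can be solved by iteration. We do the same with the nonlinear equation.

**Credit.** Patching solutions of a linearized conjugacy equation is Robbin's idea [R]. Solving for the pair $(j,h)$ is the viewpoint of the parameterization method [CFL]. The composed slides of Lemma 7 resemble Gromov's sprays [G], and the convergence of derivatives is a form of fibre contraction [HP]. From [B1] I keep three ideas: controlled partitions of unity, a trapping filtration (built here with Conley's chains [C]), and pulling properties back along orbits. All are proved below. The outside tools are Whitney's embedding theorem, tubular neighbourhoods, and the inverse and implicit function theorems with a continuous parameter.

## 2. The theorem

Fix an integer $r\ge1$. The definitions are those of [B1].

**Laminations.** A lamination $\mathcal L$ is a locally compact, second countable metric space with a maximal atlas of charts $(s,t)$. Here $s$ ranges over an open subset of a Euclidean space and $t$ over a metric space. *Plaques* are components of the sets $t=\mathrm{const}$, and chains of overlapping plaques form the *leaves*.

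A map to a manifold is *$C^r$ along $\mathcal L$* if its $s$-derivatives of orders $0,\dots,r$ exist and are continuous in $(s,t)$. A *morphism* of laminations is a continuous map locally of the form $(\varphi(s,t),\psi(t))$, with $\varphi$ of this class. Changes of charts are required to be morphisms.

**Trellises.** Let $(A,d)$ be a second countable metric space with a locally finite partition into locally closed laminations, the *strata*. If a stratum $X$ meets $\overline Y$, we require $X\subset\overline Y$ and write $X\le Y$. This is a partial order.

A *trellis* extends each lamination $X$ to a lamination $\mathcal L_X$ on an open neighbourhood $L_X\subset\bigcup_{Y\ge X}Y$, with the leaves of $X$ remaining leaves. For $X\le Y$, each point of $L_X\cap L_Y$ must have a *common chart* $(s,s',t)$, with leaf variable $s$ for $\mathcal L_X$ and $(s,s')$ for $\mathcal L_Y$.

It follows that $A$ is locally compact and $X$ is closed in $L_X$. By connectedness, each leaf of $\mathcal L_X$ lies in one stratum.

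**Controlled maps.** Let $W\subset A\times\mathbb R^k$ be open, $k\ge0$, and put $W_X=W\cap(X\times\mathbb R^k)$.

- A map from $W$ to a manifold is *controlled* if it is $C^r$ along $\mathcal L_X\times\mathbb R^k$ near $W_X$, for every $X$.
- A map $W\to A$ is *controlled* if it sends $W_X$ into $X$ and is a morphism $\mathcal L_X\times\mathbb R^k\to\mathcal L_X$ near $W_X$, for every $X$.
- A *controlled immersion* is a controlled map to a manifold that immerses the leaves of all strata.

Compositions of controlled maps are controlled. Common charts show that a controlled map to a manifold is $C^r$ along $\mathcal L_X$ wherever it is defined in $L_X$, and that a controlled immersion immerses all leaves of $\mathcal L_X$. An open neighbourhood $V_X\subset L_X$ of $X$ is *adapted* to a controlled map $g:A\to A$ if $g$ is a morphism $\mathcal L_X|V_X\to\mathcal L_X$.

**Pseudo-orbits.** Let $d_X(x,y)\in[0,\infty]$ be the infimum of the diameters of the leafwise paths of $\mathcal L_X$ from $x$ to $y$. Then $d_X(x,y)<\epsilon$ exactly when $x$ and $y$ lie in a plaque of diameter less than $\epsilon$. Indeed, given a path, one stretches a small plaque at $x$ until it reaches $y$, using leaf-preserving automorphisms supported in small charts along the path and away from $x$.

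For a positive function $\eta$, an *$\eta$-pseudo-orbit* respecting $\mathcal L_X$ is a sequence $(x_n)_{n\ge0}$ with $d_X(gx_n,x_{n+1})<\eta(x_{n+1})$.

**Normal expansion.** Let $M$ be a smooth Riemannian manifold, $f\in C^r(M,M)$, $i:A\to M$ a controlled immersion and $g:A\to A$ a controlled map. Put $E_X(x)=Di(T_x\mathcal L_X)$. If $fi=ig$, then on an adapted neighbourhood of $X$ the derivative $Df$ induces
$$[Df]_x:T_{ix}M/E_X(x)\to T_{igx}M/E_X(gx).$$
We say that $f$ *$r$-normally expands* $X$ if these maps are invertible on $X$ and
$$\nu_n(x):=\|[Df^n]_x^{-1}\|\,\max\bigl(1,\|Df^n|E_X(x)\|\bigr)^r\le C(x)\lambda_X^n\qquad(x\in X,\ n\ge0)$$
for some $\lambda_X<1$ and some continuous function $C$.

**Theorem (Berger).** *Let $A$ carry a trellis, and let $f,i,g$ be as above. Assume that:*

*(i) $f\circ i=i\circ g$;*

*(ii) $f$ $r$-normally expands every stratum;*

*(iii) every stratum $X$ has an adapted neighbourhood $V_X$ and a continuous function $\eta_X>0$ on $V_X$ such that every $\eta_X$-pseudo-orbit in $V_X$ respecting $\mathcal L_X$ lies in $X$.*

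*Let $A'\subset A$ be open, with compact closure $K$ and $g(K)\subset A'$. Let $\epsilon_0>0$. Then there are a neighbourhood $\mathcal U$ of $f$ in the compact-open $C^r$ topology and neighbourhoods $V'_X\subset A'$ of the sets $X\cap A'$ with the following property. To each $f'\in\mathcal U$ one can assign a controlled immersion $j:A'\to M$ and a controlled map $h:A'\to A'$ such that:*

*(a) $(f',j,h)$ satisfies (i)–(iii) on $A'$, with the adapted neighbourhoods $V'_X$;*

*(b) $(j,h)=(i,g)|A'$ when $f'=f$, and for every $f'\in\mathcal U$ and $x\in V'_X$, the points $hx$ and $gx$ lie in a plaque of $\mathcal L_X|A'$ of diameter less than $\epsilon_0$;*

*(c) $j|L_X\cap A'$ and $h|V'_X$ depend continuously on $f'$, in the compact-open $C^r$ topology along $\mathcal L_X$.*

The proof gives slightly more. The set $\mathcal U$ is defined by $C^1$ conditions alone, and the estimate in hypothesis (ii) is used only through the pointwise convergence $\nu_n\to0$.

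Embed $M$ as a closed submanifold of $\mathbb R^m$, and let $\pi$ be the nearest-point retraction of a tubular neighbourhood. Everything takes place in a compact part of $M$, so we may use Euclidean norms.

## 3. A partition of unity adapted to the dynamics

A *box* of $\mathcal L_X$ centred at $z_0$ is a chart $(u,t)$ on a neighbourhood $U$ of $z_0$, in which $u(z)$ is the orthogonal projection of $iz-iz_0$ to $E_X(z_0)$ and ranges over an open ball $B$ about $0$. Arbitrarily small boxes exist by the inverse function theorem. Let $R(z,u)$ be the point with coordinate $u$ on the plaque of $z$.

**Lemma 1.** *The map $R:U\times B\to U$ is controlled.*

*Proof.* Let $z$ lie in a stratum $Y$, so that its whole plaque does. At any point of this plaque take a common chart $(s,s',t)$ of $\mathcal L_X$ and $\mathcal L_Y$. Since $u$ is $C^r$ along $\mathcal L_Y$, the inverse function theorem lets us replace $s$ by $u$. In the new chart, $R((u,s',t),u')=(u',s',t)$, which is a morphism for $\mathcal L_Y$. To reach any $u'\in B$, cover the segment from $z$ to $R(z,u')$ by finitely many such charts and use $R(\cdot,u')=R(R(\cdot,u''),u')$. ∎

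**Lemma 2.** *Open covers of open subsets of $A$ admit controlled partitions of unity.*

*Proof.* As usual, it suffices to find at each point $x$ a controlled function $\phi\ge0$ with $\phi(x)>0$ and arbitrarily small compact support. Let $x\in X$. There are finitely many strata above $X$, and by induction we may assume the claim at their points.

Take a small box $U$ of $\mathcal L_X$ centred at $x$. Let $\psi_0$ be continuous, with compact support in $U$ and $\psi_0(x)=1$. The open set $U\setminus X$ has controlled partitions of unity. So it carries a controlled function $\psi$ with $|\psi-\psi_0|\le\min(1/3,d(\cdot,X))$. Extend $\psi$ continuously by $\psi_0$ on $U\cap X$.

The function $\psi(R(\cdot,0))$ is controlled off $X$ by Lemma 1. It is controlled at points of $X$ because it is continuous and constant on plaques. Take
$$\phi(z)=\chi_1(u(z))\,\chi_2\bigl(\psi(R(z,0))\bigr),$$
where $\chi_1$ is a smooth bump function at $0\in B$, and $\chi_2\ge0$ is smooth, zero on $(-\infty,1/2]$ and positive at $1$. ∎

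Shrink each $V_X$ so that $[Df]$ is invertible on it.

**Lemma 3.** *There are controlled functions $\rho_X\ge0$ with compact support in $V_X$, all but finitely many zero, with $\sum\rho_X=1$ on $K$, such that the compact sets $C_X=K\cap\operatorname{supp}\rho_X$ satisfy:*

- *if $C_X$ meets $C_Y$, then $X$ and $Y$ are comparable;*
- *if $g(C_X)$ meets $C_Y$, then $X\le Y$.*

*Proof.* Take a compact neighbourhood $K_1$ of $K$ with $g(K_1)\subset A'$. List the strata meeting $K_1$ as $X_1,\dots,X_s$, so that $X_p\le X_q$ implies $p\le q$. Let $N_p$ be the open set of points strictly closer to $X_p$ than to every $X_q$ incomparable with it. It contains $X_p$, and $N_p\cap N_q=\emptyset$ for incomparable strata. Put $V_p=V_{X_p}\cap N_p\cap g^{-1}N_p$.

We construct compact sets $K_1\supset\dots\supset K_{s+1}=\emptyset$ with
$$K_p\subset X_p\cup\dots\cup X_s,\qquad g(K_p)\subset\operatorname{int}K_p,\qquad\overline{K_p\setminus K_{p+1}}\subset V_p .$$
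Given $K_p$, the set $K_p\cap X_p$ is compact. Take an open neighbourhood $W$ of it with $\overline W\subset V_p$, and put $F=K_p\setminus W$. An orbit starting in $F$ avoids $X_p$, so by (iii) it lies outside $\overline W$ at some positive time.

Call a finite sequence an *$\epsilon$-chain* if $d(gx_n,x_{n+1})\le\epsilon$. By compactness there are $N$ and $\epsilon>0$ such that every $\epsilon$-chain of $N$ steps starting in $F$ stays in $K_p\setminus X_p$ and returns to $F$. Let $K_{p+1}$ be the set of all points on $\epsilon$-chains starting in $F$. Cutting a chain at its last visit to $F$ shows that chains of at most $N$ steps suffice. So $K_{p+1}$ is a compact subset of $K_p\setminus X_p$. It contains $F$ and the $\epsilon$-neighbourhood of $g(K_{p+1})$, as required.

The open set $O_p=(V_p\cap\operatorname{int}K_p)\setminus g(K_{p+1})$ contains $\operatorname{int}K_p\setminus\operatorname{int}K_{p+1}$, so these sets cover $K$. If $O_p$ or $g(O_p)$ meets $O_q$, then $X_p$ and $X_q$ are comparable. In the second case $p\le q$, since otherwise $g(O_p)\subset g(K_{q+1})$. Apply Lemma 2 to this cover. ∎

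For $x\in K$, let $\mu(x)$ be the largest stratum $X$ with $x\in C_X$. Decrease $\epsilon_0$ so that, for all $X$ and $x\in C_X$, we have $2\epsilon_0<\eta_X(x)$ and

> **(1)** the ball $B(gx,2\epsilon_0)$ lies in $A'$ and in a box of $\mathcal L_X$, and meets $C_Y$ only if $Y\ge X$.

**Lemma 4.** *Let $(x_n)$ be a sequence in $K$ with $d(gx_n,x_{n+1})<2\epsilon_0$. There is a stratum $X$ such that, for large $n$, the point $x_n$ lies in $C_X$ and in no other $C_Y$. If also $d_X(gx_n,x_{n+1})<2\epsilon_0$ for large $n$, then $x_n\in X$ for large $n$.*

*Proof.* If $x_{n+1}\in C_Y$, then $\mu(x_n)\le Y\le\mu(x_{n+1})$ by (1). So $\mu(x_n)$ is eventually constant, which gives the first claim. The second is (iii). ∎

## 4. The linear estimate

Let $\Pi(x)$ be the orthogonal projection of $\mathbb R^m$ onto $T_{igx}M$. It is a controlled function of $x$. For $x\in V_X$ and $a\in\mathbb R^m$, the invertibility of $[Df]_x$ gives a unique decomposition
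$$\Pi(x)a=Df\,P_X(x)a-Q_X(x)a,\qquad P_X(x)a\in T_{ix}M\cap E_X(x)^\perp,\quad Q_X(x)a\in E_X(gx).$$
The matrices $P=\sum\rho_XP_X$ and $Q=\sum\rho_XQ_X$ are continuous on $K$, and
$$Df\,P-Q=\Pi.\tag{2}$$

For $0\le k\le r$, let $\mathcal B_k$ be the Banach space of families $w=(w_X)$, where $w_X(x):E_X(x)^k\to\mathbb R^m$ is $k$-linear and continuous in $x\in C_X$. The norm is the supremum norm. A continuous map $K\to\mathbb R^m$ defines an element of $\mathcal B_0$ by restriction. Extend $w_X(x)$ to $(\mathbb R^m)^k$ by orthogonal projection, and put
$$\overline w=\sum_X\rho_Xw_X.$$
This average is continuous on $K$ and bounded by $\|w\|$.

Call an operator $T$ on $\mathcal B_k$ *$\delta$-admissible* if
$$(Tw)_X(x)=\alpha(x)\,w_X(x)+\beta(x)\,\overline w(hx)\circ\gamma_X(x)^{\otimes k},$$
with continuous data as follows:

- $h:K\to K$ is a map, and $\alpha,\beta$ are matrices;
- $\gamma_X(x)$ maps $E_X(x)$ linearly into $E_Y(hx)$ for every $Y$ with $hx\in C_Y$;
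- $d(hx,gx)$, $\|\alpha(x)\|$, $\|\beta(x)-P(gx)\|$ and $\|\gamma_X(x)-Df|E_X(x)\|$ are at most $\delta$.

We first recall a standard compactness fact.

**Lemma 5.** *On a compact set mapped into itself by $g$, let $\omega_n\ge0$ be upper semicontinuous, with $\omega_{n+l}(x)\le\omega_n(x)\,\omega_l(g^nx)$. If $\omega_n\to0$ pointwise, then $\omega_n\to0$ uniformly.*

*Proof.* For some $N$, the open sets $\{\omega_n<1/2\}$, $1\le n\le N$, form a cover. An orbit segment of length $n$ therefore splits into at least $\lfloor n/N\rfloor$ blocks, each contributing a factor below $1/2$, and a remainder of length less than $N$, which contributes a bounded factor. ∎

**Lemma 6.** *There are $\delta,\lambda\in(0,1)$ and $c\ge1$ such that, for $0\le k\le r$, every product of $n$ $\delta$-admissible operators has norm at most $c\lambda^n$.*

*Proof.* On $K$ put
$$\omega_n(x)=\|P(gx)\cdots P(g^nx)\|\,\max\bigl(1,\|Df^n|E_{\mu(x)}(x)\|\bigr)^r .$$
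These functions are upper semicontinuous because the $C_X$ are closed. They are submultiplicative because $\mu(gx)\ge\mu(x)$.

By Lemma 4, each orbit eventually stays in some $X\cap C_X$ and meets no other $C_Y$. Along such a tail $P=P_X$, which is the orthogonal projection to the normal space followed by $[Df]^{-1}$. For $z$ in the tail this gives $\omega_n(z)\le\mathrm{const}\cdot\nu_{n-1}(gz)\to0$. So $\omega_n\to0$ pointwise on $K$, and Lemma 5 gives $N$ with $\omega_N\le1/4$.

Expand a product of $N$ admissible operators. The terms containing an $\alpha$ have total norm $O(\delta)$. The remaining term, evaluated at $x\in C_X$, is a convex combination of expressions
$$\beta_1\cdots\beta_N\,w_Y(x_N)\circ(\gamma_N\cdots\gamma_1)^{\otimes k}$$
along a $\delta$-chain $x=x_0,\dots,x_N$. As $\delta\to0$, uniform continuity gives
$$\beta_1\cdots\beta_N\to P(gx)\cdots P(g^Nx),\qquad\gamma_N\cdots\gamma_1\to Df^N|E_X(x),$$
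uniformly in all choices. So for small $\delta$ the product has norm at most $1/2$. Since admissible operators are uniformly bounded, the lemma follows. ∎

Fix these constants, write *admissible* for $\delta$-admissible, and put $c_1=c/(1-\lambda)$.

## 5. The equation and its solution

We first realize $P$ and $Q$, approximately, as derivatives of displacements in $M$ and in $A$. Let $\mathbb B$ be the closed ball of radius $\varepsilon$ about $0$ in $\mathbb R^m$.

**Lemma 7.** *For every $\delta'>0$ there are controlled maps $J$ to $M$ and $G$ to $A$, defined near $K\times\{0\}$ in $A\times\mathbb R^m$, with $J(\cdot,0)=i$, $G(\cdot,0)=g$ and*
$$\|\partial_aJ(\cdot,0)-P\|\le\delta',\qquad\|\partial_a(iG)(\cdot,0)-Q\|\le\delta'\qquad\text{on }K.$$
*For all small $\varepsilon$, moreover:*

> **(3)** *If $x\in K$, then $G(x,\mathbb B)$ has diameter less than $\epsilon_0$. There is a box of $\mathcal L_{\mu(x)}$ in which $G(x',a)$ and $gx'$ lie on the same plaque, for all $(x',a)$ near $\{x\}\times\mathbb B$.*

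*Proof.* Let $y\in C_X$. In a box of $\mathcal L_X$ centred at $gy$, define the *slide*
$$S(z,\xi)=R(z,u(z)+\xi)\qquad\text{for small }\xi\in E_X(gy).$$
It is controlled, $S(z,0)=z$, and $\partial_\xi(iS)(gy,0)$ is the inclusion. So for $x$ in some neighbourhood $W$ of $y$, the point $gx$ lies in the box and
$$\|P_X(y)-P_X(x)\|\le\delta',\qquad\|\partial_\xi(iS)(gx,0)\,Q_X(y)-Q_X(x)\|\le\delta'.$$

Cover each $C_X$ by finitely many such sets and split $\rho_X$ by Lemma 2. This gives a finite list $(X_l,y_l,W_l,S_l,\sigma_l)$, $1\le l\le L$. Each $\sigma_l\ge0$ is controlled, with support in $W_l\cap\operatorname{supp}\rho_{X_l}$, and $\sum_{X_l=X}\sigma_l=\rho_X$ on $K$. Define
$$J(x,a)=\pi\Bigl(ix+\sum_l\sigma_l(x)P_{X_l}(y_l)a\Bigr),\qquad G(x,a)=z_L,$$
where
$$z_0=gx,\qquad z_l=S_l\bigl(z_{l-1},\,\sigma_l(x)Q_{X_l}(y_l)a\bigr).$$
If $x\notin\operatorname{supp}\sigma_l$, the last formula means $z_l=z_{l-1}$. Both maps are controlled near $K\times\{0\}$, and the chain rule gives the two estimates.

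For small $\varepsilon$ and $(x',a)$ near $\{x\}\times\mathbb B$, the path traced by the successive slides stays within $\epsilon_0/3$ of $gx$. By (1) it lies in a box of $\mathcal L_{\mu(x)}$. Only slides with $x\in C_{X_l}$ act, and for these $X_l\le\mu(x)$. So the path runs along $\mathcal L_{\mu(x)}$ and stays on one plaque. ∎

By (3), $G$ is a morphism for $\mathcal L_{\mu(x)}$ near $\{x\}\times\mathbb B$: its transverse coordinate is that of $g$, and its leaf coordinate is controlled. Together with (1), this gives $G(K\times\mathbb B)\subset A'$ and:

> **(4)** If $x\in C_X$, $a\in\mathbb B$ and $G(x,a)\in C_Y$, then $X\le\mu(x)\le Y$, and $G$ is a morphism $\mathcal L_X\times\mathbb R^m\to\mathcal L_Y$ near $(x,a)$.

**Derivatives.** Let $v$ be $C^r$ along $\mathcal L_X$ near $x$. Transport it by $i$ to the image of a small plaque through $x$, and extend it to a neighbourhood of $ix$ in $\mathbb R^m$ as a constant along $E_X(x)^\perp$. Let $D_X^kv(x)$ be the $k$-th derivative of this extension at $ix$. It is continuous in $x$. If $v$ is controlled near $K$ with values in $\mathbb R^m$, then $D^kv=(D^k_Xv)_X$ belongs to $\mathcal B_k$. All $x$-derivatives below are taken in this sense.

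By (4), we may differentiate $v\circ G$ at $(x,a)$ using the extension of $v$ for any $Y$ with $y=G(x,a)\in C_Y$. We may equally use the average of these extensions with the constant weights $\rho_Y(y)$. Thus **the ordinary chain rule applies to $v\circ G$, with inner function $iG$ and outer derivatives $\overline{D^kv}(y)$.**

**The equation.** We look for $j=J(\cdot,v)$ and $h=G(\cdot,v)$. Put
$$H(x,a,b)=\Pi(x)\bigl[a+J(G(x,a),b)-f'(J(x,a))\bigr]$$
and iterate:
$$v_0=0,\qquad h_n=G(\cdot,v_n),\qquad v_{n+1}=H(\cdot,\,v_n,\,v_n\circ h_n).\tag{5}$$

Write $H_x,H_a,H_b$ and $G_x,G_a$ for the partial derivatives of $H$ and of $iG$. For $f'=f$ and $a=b=0$, identity (2) and Lemma 7 give
$$H=0,\quad H_x=0,\quad H_a=O(\delta'),\quad H_b=P(gx)+O(\delta'),\quad G_x=Df|E_X(x).$$
Choose $\delta'$, then $\varepsilon$, then a $C^1$ neighbourhood $\mathcal U$ of $f$ in $C^r(M,M)$, so that for $f'\in\mathcal U$, $x\in C_X$ and $a,b\in\mathbb B$, each of
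$$\|H_a\|,\quad\|H_b-P(gx)\|,\quad\|G_x-Df|E_X(x)\|,\quad d(G,gx),\quad\varepsilon\,(1+\sup\|H_b\|)\sup\|G_a\|\tag{6}$$
is at most $\delta/2$. Also arrange that $J(G(x,a),b)$ and $f'(J(x,a))$ lie in a neighbourhood of $igx$ in $M$ on which $\Pi(x)$ is injective.

Call $v$ *small* if it is controlled near $K$ and $\|v\|,\|Dv\|\le\varepsilon$. If $v_n$ is small, then $v_{n+1}$ is defined and controlled near $K$.

**Proposition 8.** *After shrinking $\mathcal U$, all $v_n$ are small, and $\sup_n(\|v_n\|+\|Dv_n\|)\to0$ as $f'\to f$ in $C^1$. For $0\le k\le r$, the sequence $D^kv_n$ converges in $\mathcal B_k$, uniformly for $f'$ in any $C^r$-compact set $\mathcal F\subset\mathcal U$.*

*Proof.* We first prove smallness by induction. Assume that $v_0,\dots,v_n$ are small.

*Order $0$.* For $1\le s\le n$, write
$$v_s\circ h_s-v_{s-1}\circ h_{s-1}=(v_s-v_{s-1})\circ h_s+\bigl[v_{s-1}(G(\cdot,v_s))-v_{s-1}(G(\cdot,v_{s-1}))\bigr].$$
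Apply the integral mean value formula to $H$ in $(a,b)$ and to $v_{s-1}\circ G$ in $a$. The latter has derivative $\overline{Dv_{s-1}}(G)\,G_a$. By (6), we get $v_{s+1}-v_s=T(v_s-v_{s-1})$ with $T$ admissible. Hence
$$\|v_{n+1}-v_n\|\le c\lambda^n\|v_1\|,\qquad\|v_{n+1}\|\le c_1\|v_1\|,\tag{7}$$
where $\|v_1\|\le\max_K|f'i-fi|$.

*Order $1$.* For $s\le n$, the chain rule gives $Dv_{s+1}=\Phi_s(Dv_s)$, where
$$\Phi_s(w)=H_x+H_aw+H_b\,\overline w(h_s)\,(G_x+G_aw).$$
The derivatives of $H$ and $iG$ are evaluated at $(x,v_s,v_s\circ h_s)$ and $(x,v_s)$. We have
$$\Phi_s(w)-\Phi_s(w')=\bigl(H_a+H_b\overline{w'}(h_s)G_a\bigr)(w-w')+H_b\,\overline{(w-w')}(h_s)\,(G_x+G_aw).$$
So (4) and (6) show that, whenever $\|w\|,\|w'\|\le\varepsilon$,
$$\Phi_s(w)-\Phi_s(w')=T(w-w')\quad\text{for some admissible }T.\tag{8}$$

Let $e(f')$ be the maximum of $\|H_x\|$ over all $X$, $x\in C_X$ and $|a|,|b|\le c_1\|v_1\|$. It bounds $\|\Phi_s(0)\|$ and tends to $0$ as $f'\to f$ in $C^1$. Shrink $\mathcal U$, independently of $n$, so that $c_1\|v_1\|\le\varepsilon$ and $c_1e(f')\le\varepsilon$. Put
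$$w_{s,l}=\Phi_{s-1}\circ\dots\circ\Phi_{s-l}(0)\qquad(0\le l\le s\le n+1).$$
By induction on $l$, formula (8) with $w'=0$ and Lemma 6 give
$$\|w_{s,l}\|\le c_1\sup_{p<s}\|\Phi_p(0)\|.\tag{9}$$
The right side is at most $c_1e(f')\le\varepsilon$, so (8) applies at every step. Since $Dv_{n+1}=w_{n+1,n+1}$, the function $v_{n+1}$ is small. This proves the first sentence of the proposition, and (7) gives convergence for $k=0$.

*Orders $k\ge2$.* The chain rule gives $D^kv_{n+1}=\Phi_n(D^kv_n)$, where now
$$\Phi_n(w)=e_n+\bigl(H_a+H_b\overline{Dv_n}(h_n)G_a\bigr)w+H_b\,\overline w(h_n)\circ(G_x+G_aDv_n)^{\otimes k}.$$
Here $e_n$ is a fixed polynomial in the derivatives of $H$ and $iG$ of order at most $k$, and in $D^lv_n$ and $\overline{D^lv_n}(h_n)$ for $l<k$. The linear part of $\Phi_n$ is admissible. So (8) holds for all $w,w'$, and (9) holds for the corresponding $w_{s,l}$.

*Convergence.* Let $k\ge1$, and assume convergence at lower orders. Then $h_n$ and the coefficients of $\Phi_n$ converge uniformly. Each $\overline w$ is uniformly continuous, so $\Phi_n(w_n)$ converges whenever $w_n$ does. Hence $w_{n,l}$ converges as $n\to\infty$, for each fixed $l$. By (8), (9) and Lemma 6,
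$$\|w_{n,n}-w_{n,l}\|\le c\lambda^l\|w_{n-l,n-l}\|\le c\,c_1\lambda^l\sup_p\|\Phi_p(0)\|.$$
Therefore $D^kv_n=w_{n,n}$ is a Cauchy sequence.

All coefficients are jointly continuous in $(x,f')$. The same argument in $C(\mathcal F,\mathcal B_k)$ gives uniformity on $\mathcal F$. ∎

## 6. Proof of the theorem

Put $v=\lim v_n$, $j=J(\cdot,v)$ and $h=G(\cdot,v)$. These maps are continuous on $K$. The map $h$ preserves strata and sends $K$ into $A'$. If $f'=f$, then $v=0$ and $(j,h)=(i,g)$.

**Step 1: invariance.** In the limit, (5) reads $v=\Pi[v+jh-f'j]$. Thus $\Pi v=v$ and $\Pi(jh-f'j)=0$. By the injectivity arranged after (6), $f'j=jh$.

By (3), $d_{\mu(x)}(gx,hx)<\epsilon_0$. So Lemma 4 applies to the orbits of $h$:

> **(10)** If $x\in Y\cap K$, then $\rho_Y(h^nx)=1$ for all large $n$.

Consequently, a property holds on all of $Y\cap A'$ if it holds where $\rho_Y>0$ and passes from $hx$ to $x$.

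**Step 2: regularity.** Regard $f'$, ranging over a compact set $\mathcal F\subset\mathcal U$, as one more transverse variable. We claim that $v$ is $C^r$ along $\mathcal L_Y$ near each $(x,f')$ with $x\in Y\cap A'$.

By Proposition 8, for every stratum $Z$, the function $v$ is $C^r$ along $\mathcal L_Z$ on $A'\cap\{\rho_Z>0\}$, with $\|D_Zv\|\le\varepsilon$ there. This proves the claim where $\rho_Y>0$.

Suppose that the claim holds at $(hx,f')$. Since $G$ is controlled,
$$\Psi(x',a)=a-H\bigl(x',a,v(G(x',a))\bigr)$$
is $C^r$ along $\mathcal L_Y\times\mathbb R^m$ near $(x,v(x),f')$. At that point,
$$\partial_a\Psi=I-H_a-H_b\,\overline{Dv}(hx)\,G_a$$
is within $\delta<1$ of $I$, by (6). As $v$ is continuous and $\Psi(x',v(x'))=0$, the implicit function theorem proves the claim at $(x,f')$.

So $v$, $j$ and $h$ are controlled on $A'$. The derivatives of $v$ along each $\mathcal L_X$ are continuous on $(L_X\cap A')\times\mathcal F$. Since the $C^r$ topology is metrizable and $\mathcal F$ is arbitrary, they are continuous on $(L_X\cap A')\times\mathcal U$. By density, $D_Xv=\lim D_Xv_n$ on all of $C_X\cap A'$. Hence $D_Xj\to D_Xi$ uniformly on that set as $f'\to f$ in $C^1$.

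**Step 3: conclusions (b) and (c).** The map $G$ is controlled and $\mathbb B$ is compact. So $X\cap A'$ has an open neighbourhood $V'_X\subset L_X\cap A'$, independent of $f'$, such that $G$ is a morphism $\mathcal L_X\times\mathbb R^m\to\mathcal L_X$ near $V'_X\times\mathbb B$. Remove from $V'_X$ the sets $C_Y$ with $Y\not\le X$, which do not meet $X$.

Then $V'_X$ is adapted to $h$, and Step 2 gives (c). For $x\in V'_X$, the path $t\mapsto G(x,tv(x))$ joins $gx$ to $hx$ in a leaf of $\mathcal L_X|A'$ and has diameter less than $\epsilon_0$. This gives (b). Likewise, the points $hx$ for two nearby perturbations are joined by the image under $G(x,\cdot)$ of a short segment. So they have the same transverse coordinate in charts, as the topology on morphisms in [B1] requires.

**Step 4: $j$ is an immersion.** Shrink $\mathcal U$ so that $D_Xj$ is injective on $E_X(x)$ for all $X$ and $x\in C_X\cap A'$. In particular, $j$ immerses the leaves of $Y$ where $\rho_Y>0$.

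Let $x\in Y\cap A'$, and suppose that $Dj$ is injective on $T_{hx}Y$. Let $\xi\in T_xY$ satisfy $Dj\,\xi=0$. Differentiating $f'j=jh$ gives $Dh\,\xi=0$.

Put $X=\mu(x)$. By (3), near $x$ we have $g=R(h,u\circ g)$ in a box of $\mathcal L_X$. Hence $Dg\,\xi$ is tangent to $\mathcal L_X$, that is, $Df(Di\,\xi)\in E_X(gx)$. Since $[Df]$ is invertible on $V_X$, we get $\xi\in T_x\mathcal L_X$. As $x\in C_X$, it follows that $\xi=0$.

**Step 5: normal expansion.** Let $x\in Y\cap A'$. We have
$$\Pi(x)\Psi(x,a)=\Pi(x)\bigl[f'(J(x,a))-j(G(x,a))\bigr],$$
and $\partial_a\Psi$ is invertible at $a=v(x)$. So the $a$-derivative of the bracket has rank at least $\dim M$. Its image lies in $Df'(T_{jx}M)+Dj(T_{hx}Y)$, which must therefore equal $T_{jhx}M$. Thus $[Df']_x$ is onto, hence invertible. The quantities $\nu'_n$ associated with $(f',j,h)$ are therefore defined, continuous and submultiplicative on $Y\cap A'$.

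The set $\Lambda=Y\cap C_Y$ is compact. A set $C_Z$ meets $Y$ only if $Z\le Y$, so (1) shows that $g$ and $h$ map $\Lambda$ into itself. Lemma 5 gives $N$ with $\nu_N\le1/4$ on $\Lambda$. After shrinking $\mathcal U$, Proposition 8 and the end of Step 2 give $\nu'_N\le1/2$ on $\Lambda\cap A'$.

By (10), each point of $Y\cap A'$ has a neighbourhood in $Y$ that some iterate of $h$ sends into $\Lambda$. Hence $\nu'_n=O(2^{-n/N})$ locally uniformly. Property (ii) follows, with $\lambda_Y=2^{-1/(2N)}$ and the continuous function $C=1+\sum_n\lambda_Y^{-n}\nu'_n$.

**Step 6: pseudo-orbits.** Fix $X$ and put
$$\theta=\sum_{Y<X}\rho_Y,\qquad\tau=\sum_{n\ge0}\theta\circ h^n .$$
A point of $L_X\cap A'$ lies in a stratum $Z\ge X$. By (10), some $\rho_Z\circ h^n$ is positive near that point. By (1), all later terms of the series vanish there. So $\tau$ is finite and continuous on $L_X\cap A'$, and $\tau\circ h=\tau-\theta$.

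Choose a continuous function $0<\eta'\le\epsilon_0$ on $V'_X$ such that $|\tau(y)-\tau(x)|<1/2$ whenever $y\in L_X\cap A'$ and $d(y,x)<\eta'(x)$. Let $(x_n)$ be an $\eta'$-pseudo-orbit of $h$ in $V'_X$ respecting $\mathcal L_X$. Then
$$d_X(gx_n,x_{n+1})<2\epsilon_0,\qquad\tau(x_{n+1})<\tau(x_n)-\theta(x_n)+\tfrac12 .$$
By Lemma 4, the sequence eventually stays in a single $C_Y$ and meets no other. By the choice of $V'_X$, we have $Y\le X$.

If $Y<X$, then eventually $\theta(x_n)=1$, which contradicts $\tau\ge0$. So $Y=X$, and Lemma 4 gives $x_n\in X\cap C_X$ for large $n$. Both $h$ and the leafwise jumps preserve strata, so the whole sequence lies in $X$. This proves (iii) for $h$ and completes the proof of the theorem. ∎

## 7. Complement: embeddings

For completeness we also derive the embedded version [B1, Corollary 2.7].

Say that $g$ is *plaque-expansive* on $X$ if for each continuous $\kappa>0$ on $X$ there is a continuous $\eta>0$ with the following property: any two $\eta$-pseudo-orbits in $X$ with $d(x_n,y_n)<\eta(x_n)$ for all $n$ satisfy $d_X(x_0,y_0)<\kappa(x_0)$. This quantifies the phrase "same small plaque" in [B1]. As a hypothesis, it is needed only for constant $\kappa$.

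**Corollary.** *Suppose also that $i$ is injective and that $g$ is plaque-expansive on every stratum. Then one can arrange in the theorem that $j$ is an embedding and $h$ is plaque-expansive on every $X\cap A'$.*

*Proof.* Run the construction on a precompact open set $A''\supset\overline{A'}$ with $g(\overline{A''})\subset A'$. For $f'$ near $f$, the result restricts to $A'$. We use the following local fact.

> **(∗)** Let $x_k,y_k\to x\in V_X$. If $gx_k$ and $gy_k$ lie on one plaque of a fixed box of $\mathcal L_X$ containing $gx$, then $d_X(x_k,y_k)\to0$.

To prove it, slide $y_k$ along its plaque until $iy_k-ix_k\perp E_X(x)$. This moves it by $o(1)$ for $d_X$. If still $x_k\ne y_k$ infinitely often, the normalized chords $iy_k-ix_k$ accumulate at a unit vector $\xi\in T_{ix}M$ normal to $E_X(x)$. Then $Df\,\xi$ is a limit of multiples of plaque chords shrinking to $igx$, so it lies in $E_X(gx)$. This contradicts the invertibility of $[Df]_x$.

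*Injectivity on $\overline{A'}$.* Suppose that $f_k\to f$ and that each corresponding $j_k$ identifies two distinct points of $\overline{A'}$. Then it identifies their $n$-th iterates under the corresponding $h_k$, for all $n$. Since $i$ is injective and $j_k\to i$ uniformly, the two orbits are $o(1)$-close, uniformly in $n$.

Along a subsequence, we find a stratum $X$ and simultaneous iterates $x_k\ne y_k$ with $x_k\in C_X$ and $d_X(x_k,y_k)\to0$. There are two cases.

- *The orbits never merge.* By (10), they end in sets $X\cap C_X$ and $Y\cap C_Y$. Their closeness and (1) give $X\le Y\le X$. In the compact set $X\cap C_X$ they are pseudo-orbits of $g$ with jumps $o(1)$, so plaque-expansiveness applies.
- *The orbits merge.* Let $x_k,y_k$ be the last distinct iterates. We may assume that they converge and that $\mu(x_k)=X$ and $\mu(y_k)=Y$ are constant. The limit lies in $C_X\cap C_Y$, so we may assume $Y\le X$. Both $gx_k$ and $gy_k$ are joined to $h_kx_k=h_ky_k$ by short paths along $\mathcal L_X$, so (∗) applies.

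But by (c), for large $k$ the map $j_k$ is injective on the plaques of a fixed small box at a limit point of $(x_k)$. This is a contradiction. Hence, for $f'$ near $f$, the map $j$ is injective on the compact set $\overline{A'}$, and is an embedding.

*Plaque-expansiveness.* For $x\in X$, let $\ell(x)$ be the supremum of the radii at most $1$ of balls about $x$ contained in a box of $\mathcal L_X$. This function is positive and $1$-Lipschitz. We may assume $\kappa\le\ell/10$.

The proof of (∗) now applies to $(f',j,h)$ at every point of $X\cap A'$. So each such point has a neighbourhood in $X$ on which
$$d_X(hx,hy)<\ell(hx)/2\ \Longrightarrow\ d_X(x,y)<\kappa(x).\tag{11}$$
Choose a continuous function $0<\eta\le\min(\eta',\ell/10)$ such that each ball of $X$ with centre $x$ and radius $\eta(x)$ lies in one of these neighbourhoods.

Take two $\eta$-close $\eta$-pseudo-orbits of $h$. By Step 6, both end in the compact set $X\cap C_X$, where they are pseudo-orbits of $g$. If $f'$ is close to $f$ (independently of $\kappa$) and $\sup\eta$ is small, the plaque-expansiveness of $g$ gives $d_X(x_n,y_n)<\ell(x_n)/10$ for large $n$.

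If this inequality holds at $n+1$, the triangle inequality gives $d_X(hx_n,hy_n)<\ell(hx_n)/2$. Then (11) gives $d_X(x_n,y_n)<\kappa(x_n)\le\ell(x_n)/10$. Descending to $n=0$ finishes the proof. ∎

## References

- **[B1]** P. Berger, *Persistence of stratification of normally expanded laminations*, arXiv:0710.5181. Announced in C. R. Math. 346 (2008), 767–772. Published version: *Persistence of stratifications of normally expanded laminations*, Mém. Soc. Math. Fr. 134 (2013).
- **[B2]** P. Berger, *Persistence of laminations*, arXiv:0807.4952.
- **[BB]** P. Berger and A. Bounemoura, *A geometrical proof of the persistence of normally hyperbolic submanifolds*, arXiv:1109.3280.
- **[CFL]** X. Cabré, E. Fontich and R. de la Llave, *The parameterization method for invariant manifolds I*, Indiana Univ. Math. J. 52 (2003), 283–328.
- **[C]** C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS 38, Amer. Math. Soc., 1978.
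- **[F]** N. Fenichel, *Persistence and smoothness of invariant manifolds for flows*, Indiana Univ. Math. J. 21 (1971), 193–226.
- **[G]** M. Gromov, *Oka's principle for holomorphic sections of elliptic bundles*, J. Amer. Math. Soc. 2 (1989), 851–897.
- **[HP]** M. Hirsch and C. Pugh, *Stable manifolds and hyperbolic sets*, Proc. Sympos. Pure Math. 14 (1970), 133–163.
- **[HPS]** M. Hirsch, C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.
- **[R]** J. Robbin, *A structural stability theorem*, Ann. of Math. 94 (1971), 447–493.
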